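# Rational contractions of fiber type and Fano 4-folds of Picard number nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex Fano 4-fold which is not a product of surfaces. We prove that if $X$ has an elementary rational contraction of fiber type, then $\rho_X\le 8$, unless $X$ is the Fano model of a blow-up of $\mathbb P^4$ at eight points. For quasi-elementary contractions there is exactly one further exceptional family. We prove that this family exists, which gives new Fano 4-folds of Picard numbers 8 and 9. It follows that the Fano 4-folds with $\rho\ge 9$ which are not products are of exactly three explicit types.

## 1. Introduction

We work over $\mathbb C$, and Fano 4-folds are smooth. We use the terminology of [C13]. An *SQM* is a birational map to a normal $\mathbb Q$-factorial projective variety which is an isomorphism in codimension one. A *rational contraction* $X\dashrightarrow Y$ is an SQM followed by a contraction. It is *elementary* if $\rho_X-\rho_Y=1$. One of fiber type is *quasi-elementary* if the curves in a general fiber span a space of numerical classes of dimension $\rho_X-\rho_Y$.

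Consider three types of Fano 4-fold $X$ with $\rho_X=9$.

- **Type P.** $X$ is an SQM of the blow-up of $\mathbb P^4$ at eight distinct points.
- **Type S.** Let $\Sigma\subset\mathbb P^4$ be a smooth cubic scroll or a cone over a twisted cubic. Blow up seven distinct smooth points of $\Sigma$, and then the transform of $\Sigma$. Then $X$ is an SQM of the result.
- **Type C.** $X$ is obtained from a cubic 4-fold with at most nodes by successively blowing up eight planes, which meet pairwise at distinct points. The result does not depend on the order.

### Previous results

The main theorem of [C13] states that $\rho_X\le 11$ if $X$ has an elementary rational contraction of fiber type, and $\rho_X\le17$ if $X$ has a non-regular quasi-elementary one.

Suppose that $X$ is not a product of surfaces. Casagrande [C24] proved $\rho_X\le12$. Casagrande and Secci [CS] proved $\rho_X\le 9$ when $X$ has a rational contraction onto a 3-fold. The best general result is due to Casagrande [C25]: always $\rho_X\le9$, and if $\rho_X=9$, then $X$ is of type S, or of type C, or has an elementary rational contraction onto a 3-fold. This last case was left unclassified.

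Type P exists [CCF] and has an elementary rational contraction onto a 3-fold. Secci [Se] proved that type C exists. The construction of type S is due to [CS], where it is shown to give Fano 4-folds with at most five points, that is, for $\rho\le7$. The cases of six and seven points were left open; see [CS, §7.2] and [C25, §1].

### New results

**Theorem A.** *Let $X$ be a Fano 4-fold which is not a product of surfaces.*

1. *If $X$ has an elementary rational contraction of fiber type, then either $\rho_X\le 8$ or $X$ is of type P.*
2. *If $X$ has a quasi-elementary rational contraction of fiber type, then either $\rho_X\le8$ or $X$ is of type P or S.*

The bound 8 is attained, and all the exceptions occur (Remark 8.4).

**Theorem B.** *Let $r\in\{6,7\}$. Let $W$ be the Fano model of the blow-up of $\mathbb P^4$ at $r$ general points of a smooth cubic scroll. The blow-up of $W$ along the transform of the scroll is Fano. It has $(\rho,K^4)=(8,78)$ for $r=6$, and $(\rho,K^4)=(9,37)$ for $r=7$.*

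**Theorem C.** *A Fano 4-fold with $\rho\ge9$ is either a product of del Pezzo surfaces or of type P, S or C. All three types occur, with $K^4=13,\,37,\,3$ respectively. Each of the types P and S forms a single deformation family.*

We do not determine the number of deformation families of type C.

The main step is the following statement, proved in §§3–6.

**Theorem D.** *Let $X$ be a Fano 4-fold with $\rho_X=9$, not a product of surfaces. If $X$ has an elementary rational contraction onto a 3-fold, then $X$ is of type P.*

## 2. Results used

Throughout, $X$ is a Fano 4-fold. We use the same letter for a divisor and its transform under an SQM. A prime divisor is *fixed* if it is not movable.

**(R1)** [C13, Rem. 3.6, 3.7], [CS, §2.2]. Every SQM $\widetilde X$ of $X$ is smooth. There is a common blow-up $X\xleftarrow{u}\widehat X\xrightarrow{v}\widetilde X$. Here $u$ blows up disjoint *exceptional planes* ($\mathbb P^2$ with normal bundle $\mathcal O(-1)^2$), and $v$ blows up disjoint *exceptional lines* $\ell_j$ ($\mathbb P^1$ with normal bundle $\mathcal O(-1)^3$). If $R_j$ are the exceptional divisors, it follows that
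$$u^*D=v^*D+\sum_j(D\cdot\ell_j)R_j,\qquad (D^4)_X=(D^4)_{\widetilde X}+\sum_j(D\cdot\ell_j)^4.\tag{2.1}$$
We have $-K_{\widetilde X}\cdot\ell_j=-1$, and every other curve of $\widetilde X$ has positive anticanonical degree.

Every rational contraction of $X$ becomes a $K$-negative contraction $f\colon\widetilde X\to Y$ on some SQM. Since $f$ is a relative anticanonical model, over any open subset of $Y$ it is determined by its isomorphism class in codimension one.

**(R2)** [C25]. Suppose that $\rho_X\ge7$ and $X$ is not a product of surfaces.

- (a) $\rho_X\le9$ (Th. 1.1).
- (b) Every prime divisor $D$ has $\dim\mathcal N_1(D,X)\ge\rho_X-1$. The target of a regular contraction of fiber type has $\rho\le3$ (Th. 1.9, Lemma 2.16).
- (c) $X$ has no quasi-elementary rational contraction onto a curve (Th. 1.7). If it has one onto a surface which is not elementary, then it has a rational contraction onto a 3-fold (Th. 1.11).
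- (d) If $\rho_X=9$, then $X$ has an elementary rational contraction onto a 3-fold, or is of type S, or is of type C. If $X$ has any rational contraction onto a 3-fold, one of the first two alternatives holds (Th. 1.4, 1.5; see also [CS, Th. 1.11] and [Se, §1]).

**(R3)** [C13, Th. 3.15, Cor. 3.14, 3.19]. Let $\rho_X\ge7$ and let $D$ be a fixed prime divisor. One of the following holds.

- $D$ is of type $(3,2)$, and $\dim\mathcal N_1(D,\widetilde X)=\dim\mathcal N_1(D,X)$ for every SQM $\widetilde X$.
- On some SQM, $D$ is positive on all exceptional lines, and $-K+aD$ is nef for some $a\in\{2,3\}$.

Moreover, if an SQM of $X$ is the blow-up of a smooth 4-fold $X_1$ along a smooth irreducible curve, then $X_1$ is an SQM of a Fano 4-fold.

**(R4)** Let $X$ be as in Theorem D, and let $f\colon\widetilde X\to Y$ be the $K$-negative model of an elementary rational contraction onto a 3-fold. By (R2b) this rational contraction is not regular. The following statements hold for $Y$ and for all its SQMs.

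(a) $Y$ is a Mori dream space with isolated, factorial, canonical singularities, and $f$ is a conic bundle outside finitely many fibers [C13, Th. 3.1, Cor. 3.8]. Also $Y$ is log Fano [PS, Lemma 2.8], so $-K_Y$ is big.

(b) A small elementary contraction of $Y$ contracts disjoint $(-1,-1)$-curves in the smooth locus. The map $f$ is smooth over each such curve, and the preimage of the curve is $\mathbb F_1$ [C13, Lemma 4.5 and its proof].

(c) A divisorial elementary contraction $Y\to Y_1$ is the blow-up of a smooth point $p$. Let $G\cong\mathbb P^2$ be its exceptional divisor. Then $D=f^*G$ is prime, and one of the following holds [C13, Lemma 4.6, Steps 2 and 8 of its proof].

- **(α)** There is a $K$-negative contraction $X_1\to Y_1$, with $X_1$ smooth, which agrees with $f$ away from $p$ and has a one-dimensional fiber over $p$. An SQM of $X$ is the blow-up of $X_1$ at a point or along a smooth irreducible curve of this fiber, with exceptional divisor $D$.
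- **(β)** $D$ is the blow-up of a quadric 3-fold at two smooth points. The line joining these points is not in the quadric, and $f|_D$ is the projection from it.

In (β), Step 8 shows that $f^*\mathcal O_G(1)=-D|_D$ is the hyperplane class minus the two exceptional planes. This gives the stated description of $f|_D$.

We also use standard facts on conic bundles with smooth total space [Sa]. The discriminant is reduced. The fibers over its smooth points are pairs of distinct lines, and those over its singular points are double lines.

## 3. The base is a blow-up of $\mathbb P^3$

We refine the analysis of the base in [C13, §4] and [CS].

Call a projective 3-fold $Y$ *good* if:

- it has isolated, factorial, canonical singularities, and $-K_Y$ is nef and big;
- on every SQM of $Y$, each birational elementary contraction is either the blow-up of a smooth point or the contraction of disjoint $(-1,-1)$-curves in the smooth locus.

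The base in (R4) is good. Indeed $-K_Y$ is nonnegative on birational extremal rays, and it is positive on rays of fiber type because it is big.

On a good 3-fold put $\langle D,D'\rangle=-K_Y\cdot D\cdot D'$. This form is invariant under flops, so $\langle D,D\rangle\ge0$ for movable $D$. A fixed prime divisor $G$ becomes exceptional after flops. Hence
$$\langle G,G\rangle=-2,\qquad K_Y^2\cdot G=4.\tag{3.1}$$
In particular the anticanonical morphism contracts no divisor, so $Y$ has finitely many $K$-trivial curves.

**Lemma 3.1.** *Let $Y\to Y_1$ be the blow-up of a smooth point $p$, with $Y$ good. Then $Y_1$ is good, and the exceptional locus of every birational elementary contraction of $Y_1$ misses $p$.*

*Proof.* The divisor $-K_{Y_1}$ is nef and big, and has degree at least 2 on every curve through $p$. Let $g$ be a birational elementary contraction with $p\in\operatorname{Exc}(g)$. Then $g$ is $K$-negative.

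Suppose the fiber through $p$ is a curve, and let $C\ni p$ be a component. From $R^1g_*\omega_{Y_1}=0$ we get $H^1(C,\omega_{Y_1}|_C)=0$. Thus $-K_{Y_1}\cdot C\le1$, a contradiction.

Otherwise $g$ contracts a divisor $G\ni p$ to a point, and $\langle G,G\rangle<0$. Its transform in $Y$ is fixed and has square $\langle G,G\rangle-2(\operatorname{mult}_pG)^2<-2$. This contradicts (3.1).

So every birational elementary contraction of $Y_1$ lifts to $Y$, and has the required form. Its flop, if it is small, lifts too. We can therefore repeat the argument along any sequence of flops. ∎

**Proposition 3.2.** *A good 3-fold $Y$ with $\rho_Y=8$ is, up to flops, the blow-up of $\mathbb P^3$ at seven points, no four of which are coplanar.*

*Proof.* Call $Y_0$ a *reduction* if some SQM of $Y$ is the blow-up of $Y_0$ at distinct smooth points. By Lemma 3.1, reductions are good, and they are preserved by flops and divisorial elementary contractions. Since $-K_Y^3>0$,
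$$-K_{Y_0}^3>8(8-\rho_{Y_0}).\tag{3.2}$$

*Step 1: some reduction has Picard number 2.* Take a reduction $Y_0$ of minimal Picard number, and suppose $\rho_{Y_0}\ge3$. It has no fixed prime divisor. So after flops it has an elementary contraction $\pi\colon Y_0\to B$ of fiber type, and $B$ is a log Fano surface with $\rho_B\ge2$.

The map $\pi$ is equidimensional, and is a conic bundle outside finitely many fibers. The preimage of a prime divisor of $B$ is a reduced prime Cartier divisor, which descends to $B$ by the contraction theorem. Hence $B$ is factorial.

The surface $B$ has no negative curve, since its preimage would be fixed. Thus $\rho_B=2$, and $B$ has a fibration over $\mathbb P^1$ with irreducible fibers and general fiber $\mathbb P^1$. A section exists and is Cartier, so all fibers are integral of genus 0. Hence $B$ is a $\mathbb P^1$-bundle without negative curves, that is, $B=\mathbb P^1\times\mathbb P^1$.

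Let $p\in Y_0$ be one of the blown-up points. Let $F_1,F_2$ be the preimages of the two rulings through $\pi(p)$. Then $\langle F_i,F_i\rangle=0$ and $\langle F_1,F_2\rangle=2$. Their transforms $F_i'$ in the reduction $\operatorname{Bl}_pY_0$ have negative square, so they are fixed. By (3.1), $\operatorname{mult}_pF_i=1$, and so $\langle F_1',F_2'\rangle=0$.

No nonzero effective combination of $F_1',F_2'$ is movable, because it has negative square. A Mori program for $F_1'+F_2'$ therefore contracts both divisors. It yields a reduction of Picard number 2, contradicting minimality. So $\rho_{Y_0}\le2$, and we blow up one of the points if necessary.

*Step 2.* Let $Y_1$ be a reduction with $\rho=2$. Each of the two extremal rays of $\operatorname{Eff}(Y_1)$ gives, after flops, an elementary contraction $\pi_i$ onto a variety $B_i$. Choose a prime divisor $F_i$ generating that ray as follows.

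- If $\pi_i$ is divisorial, take its exceptional divisor. Then $K^2\cdot F_i=4$.
- If $B_i=\mathbb P^1$, take a general fiber. Then $K^2\cdot F_i\le9$.
- If $B_i$ is a surface, take a curve $C\subset B_i$ with $-K_{B_i}\cdot C\le3$. The image of a general line or ruling of the minimal resolution will do. Put $F_i=\pi_i^*C$. If $\Delta_i$ is the discriminant, then $K^2\cdot F_i=(-4K_{B_i}-\Delta_i)\cdot C\le12$.

Write $-K\equiv a_1F_1+a_2F_2$ with $a_i>0$. By (3.2), $48<-K^3\le12(a_1+a_2)$. So we may assume $a_1>2$.

Then $\pi_2$ contracts no curve of anticanonical degree 1 or 2. Hence $B_2$ is not a surface.

If $B_2=\mathbb P^1$, the general fiber is $\mathbb P^2$, so $a_1=3$ and $F_1^2\cdot F_2=1$. All fibers are then integral. Take the fiber through a blown-up point, and let $\mu$ be its multiplicity there. After blowing up that point, its transform $F'$ is fixed and has $K^2\cdot F'=9-4\mu\ne4$. This contradicts (3.1).

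So $\pi_2$ is divisorial. Its target is a factorial canonical Fano 3-fold with $\rho=1$, of index at least $a_1>2$, and of degree greater than 56 by (3.2). By the Kobayashi–Ochiai theorem [IP, Th. 3.1.14] it is $\mathbb P^3$, since a quadric has degree 54.

Finally, three collinear points would give a $K$-positive line. Four coplanar points would give infinitely many $K$-trivial conics. ∎

## 4. Double covers of quartic surfaces

The next proposition will exclude a quartic discriminant. Its first two steps use ideas from [U] and from the theory of even sets of nodes [CC].

**Proposition 4.1.** *Let $T\subset\mathbb P^3$ be a normal quartic with Du Val singular points $p_1,\dots,p_7$, no four coplanar, and arbitrary other singularities. There is no irreducible normal double cover $T'\to T$ which is étale over $T_{\rm reg}\cup\{p_1,\dots,p_7\}$.*

*Proof.* Suppose that $T'$ exists. Then $K_{T'}\sim0$.

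*Step 1: $H^1(\mathcal O_{T'})=0$.* Otherwise the normal projective surface $T'$ has a nonconstant morphism to an abelian variety, namely the dual of $\operatorname{Pic}^0(T')$. On the minimal resolution $R$ we have $K_R=-Z$, with $Z$ effective and exceptional.

If $Z=0$, then $R$ is a K3 surface, since it contains $(-2)$-curves. This is impossible. If $Z\ne0$, then $R$ is ruled, and the morphism factors through the base of the ruling. It contracts $Z$, so $Z$ lies in fibers. But $Z=-K_R$ has degree 2 on a fiber, a contradiction.

*Step 2: an equation for $T$.* Now $\chi(\mathcal O_{T'})=2$, and Riemann–Roch gives $h^0(\mathcal O_{T'}(1))\ge6$. So there are two independent anti-invariant sections $u,v$. The sections $u^2,uv,v^2$ are restrictions of independent quadrics $q_1,q_2,q_3$.

If $q_1q_3=q_2^2$ identically, then $q_1$ is the square of a linear form, and $u$ is invariant. This is false, so
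$$T=\{q_1q_3-q_2^2=0\}.$$
The $q_j$ do not all vanish at $p_i$. Otherwise $u,v$ vanish above $p_i$. As the cover is étale there and $T$ is singular there, each $q_j$ would vanish to order 2 in $\mathbb P^3$. Then $T$ would have multiplicity 4 at $p_i$.

*Step 3: a family of matrices.* Regard $Q(t)=q_1+2tq_2+t^2q_3$ as a symmetric $4\times4$ matrix, for $t\in\mathbb P^1$. Changing the basis $u,v$ reparametrizes $\mathbb P^1$. Consider the condition
$$Q(\lambda)x=0,\qquad x^{\mathsf T}Q'(\lambda)x=0.\tag{4.1}$$
For $\lambda=0$ it says that $q_1$ is singular at $x$ and $q_2(x)=0$. So (4.1) implies $x\in\operatorname{Sing}T$.

Conversely, each $p_i$ satisfies (4.1) for a unique $\lambda_i$. Indeed the nonzero quadratic $p_i^{\mathsf T}Q(t)p_i$ has a double root, which we may move to 0. Then $q_3(p_i)\ne0$ and $0=d(q_1q_3-q_2^2)=q_3\,dq_1$ at $p_i$.

Every $Q(\lambda)$ has rank at least 2. For if $q_1=x_0^2$, then $T$ is singular along the curve $x_0=q_2=0$.

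Also $\det Q\not\equiv0$. Otherwise take a nonzero polynomial kernel vector $x(t)$. Differentiating shows that it satisfies (4.1). Since $\operatorname{Sing}T$ is finite, $[x(t)]$ is constant, so $T$ is a cone. A normal cone has only one singular point.

Choose $t$ so that $Q(\infty)$ is invertible. Then $\det Q$ has degree 8. Each $\lambda_i$ is a multiple root. This is clear in corank 2. In corank 1, the derivative of $\det Q$ at $\lambda_i$ is a multiple of $p_i^{\mathsf T}Q'(\lambda_i)p_i=0$.

At most two of the points share a value $\lambda_i$, because no three are collinear. So after renumbering, $\det Q$ has exactly four roots, all double:
$$\lambda_1=\lambda_2,\qquad\lambda_3=\lambda_4,\qquad\lambda_5=\lambda_6,\qquad\lambda_7.$$

*Step 4: residues.* The form $Q(t)^{-1}dt$ takes values in $\operatorname{Sym}^2\mathbb C^4$. It is regular at infinity, so its four residues sum to zero.

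Let $\lambda$ be a root of corank 2, with kernel $K$. As the root is exactly double, $Q'(\lambda)|_K$ is nondegenerate. The residue is the inverse of this form, which is a nonzero multiple of the product of its two isotropic vectors. By (4.1), the first three residues are nonzero multiples of $p_1p_2$, $p_3p_4$ and $p_5p_6$.

The last residue vanishes in $\operatorname{Sym}^2(\mathbb C^4/\langle p_7\rangle)$. In corank 2 this follows from the same description. In corank 1, use a basis starting with $p_7$ and write
$$Q=\begin{pmatrix}a&b^{\mathsf T}\\ b&C\end{pmatrix}.$$
The lower right block of $Q^{-1}$ is
$$C^{-1}+\frac{C^{-1}bb^{\mathsf T}C^{-1}}{a-b^{\mathsf T}C^{-1}b}.$$
It is regular at $\lambda_7$, because $b(\lambda_7)=0$ and the denominator vanishes to order exactly 2.

Writing bars for classes modulo $p_7$, we obtain
$$c_1\bar p_1\bar p_2+c_2\bar p_3\bar p_4+c_3\bar p_5\bar p_6=0,\qquad c_i\ne0.$$
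Reduce also modulo $p_1$ and $p_3$. Then $p_5$ or $p_6$ lies in the plane spanned by $p_1,p_3,p_7$, a contradiction. ∎

## 5. The discriminant is empty

Let $X$ be as in Theorem D. By Proposition 3.2 we have a $K$-negative elementary contraction $f\colon\widetilde X\to Y$, where $\sigma\colon Y\to\mathbb P^3$ blows up $p_1,\dots,p_7$. Let $H$ be the hyperplane class and $G_i$ the exceptional divisors. Put $A=2H-\sum G_i$. Then $A$ is nef, and
$$-K_Y=2A,\quad A^3=1,\quad HA^2=4,\quad G_iA^2=1,\quad H^2A=2,\quad G_i^2A=-1.$$

Let $L_{ij}$ be the transform of the line $p_ip_j$. It is the only curve on which $H-G_i-G_j$ is negative, so it is the locus of a small extremal ray. By (R4b), $f$ is smooth over $L_{ij}$ and $f^{-1}(L_{ij})\cong\mathbb F_1$.

Let $\Delta\subset Y$ be the closure of the discriminant. Its components miss all the $L_{ij}$, so their classes are multiples of $A$. Write $\Delta\sim mA$. By (R1) and (R4b), every SQM of $Y$ is an isomorphism near $\Delta$, and carries $\Delta$ to the new discriminant.

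**Lemma 5.1.** *We have $m\le2$. Let $G$ be the exceptional divisor of a point blow-up on any SQM of $Y$. If $m=0$, then (α) holds for $G$, with smooth fiber over $p$. If $m=2$, then $\Delta$ is smooth along $\Delta\cap G$.*

*Proof.* The divisor $G$ is not a component of $\Delta$, and $\Delta|_G$ has degree $m$.

In case (β), write the quadric as $xy=q(z_0,z_1,z_2)$, with the projection given by $z$. The fibers over $G$ are the conics $xy=q(z)w^2$. So $m=2$. None of these is a double line, so $\Delta$ is smooth along $\Delta\cap G$.

In case (α), the fiber over $p$ is a conic. If it is smooth then $m=0$, and if it is a pair of lines then $m=1$. It remains to exclude a double line $2C$.

In that case the center of the blow-up is $C$, since blowing up a point of $C$ would give a curve of anticanonical degree $-2$. In local coordinates $y=(y_1,y_2,y_3)$ at $p$, the variety $X_1$ has equation
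$$w^2=as^2+2bst+ct^2,$$
with $a,b,c$ vanishing at $p$. Let $a_1,b_1,c_1$ be their linear parts. Since $X_1$ is smooth, $a_1s^2+2b_1st+c_1t^2$ is a nonzero linear form for every $(s:t)$. This forces $b_1^2-a_1c_1\not\equiv0$.

The exceptional divisor of the blow-up of $C$ is
$$\{a_1(y)s^2+2b_1(y)st+c_1(y)t^2=0\}\subset\mathbb P^1_{(s:t)}\times\mathbb P^3_{(w:y)}.$$
It maps to $G$ by $y$, with reducible general fiber. So $G\subset\Delta$, a contradiction. ∎

**Proposition 5.2.** $\Delta=\emptyset$.

*Proof.* Since $f$ is elementary, the preimage of each component of $\Delta$ is irreducible. So the lines in the singular conics define a double cover which is irreducible over each component. By purity it extends to an étale cover of $\Delta_{\rm reg}$.

If $m=1$, then $\sigma(\Delta)$ is a quadric through the seven points. It is irreducible, since no four are coplanar. The smooth locus of an irreducible quadric surface is simply connected, even after removing finitely many points. This is a contradiction.

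Let $m=2$, and suppose that $\operatorname{Sing}\Delta$ contains a curve $\Gamma$. By Lemma 5.1, $\Gamma$ misses every $G_i$. So it meets the transform $G\sim H-G_1-G_2-G_3$ of the plane $p_1p_2p_3$. But $\langle G,G\rangle=-2$, so $G$ is fixed and becomes exceptional after flops. This contradicts Lemma 5.1.

Therefore $T=\sigma(\Delta)$ is a normal quartic. Near $p_i$, the map $\Delta\to T$ is a crepant resolution whose exceptional curve is a conic. So $p_i$ is a Du Val point. The conic is simply connected, so the cover is trivial in an analytic neighborhood of it. The induced double cover of $T$ contradicts Proposition 4.1. ∎

## 6. Proof of Theorem D

### A rank two sheaf

Glue the local models (α) at the seven points. This gives a smooth $\mathbb P^1$-fibration over an open set $U\subset\mathbb P^3$ which has finite complement and contains the $p_i$. By purity $\operatorname{Br}(U)=0$. So the fibration is $\mathbb P(\mathcal F|_U)$, for a rank two reflexive sheaf $\mathcal F$ on $\mathbb P^3$ which is locally free on $U$.

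Put $\varepsilon_i=0$ if the center in (α) is the fiber over $p_i$, and $\varepsilon_i=1$ if it is a point. Such a point is a one-dimensional quotient of $\mathcal F|_{p_i}$. Using these quotients, define
$$\mathcal E=\ker\Big(\sigma^*\mathcal F\to\bigoplus_{\varepsilon_i=1}\mathcal O_{G_i}\Big).$$
Over $\sigma^{-1}(U)$, the varieties $\mathbb P(\mathcal E)$ and $\widetilde X$ are isomorphic in codimension one. This is clear when $\varepsilon_i=0$. When $\varepsilon_i=1$, take a fiber coordinate $z$ at the center. Both the point blow-up and $\mathbb P(\mathcal E)$ then contain the chart $(y_1,y_2/y_1,y_3/y_1,z/y_1)$. By (R1), $\widetilde X=\mathbb P(\mathcal E)$ over $\sigma^{-1}(U)$.

Since $f^{-1}(L_{ij})\cong\mathbb F_1$, the integer $c_1(\mathcal F)-\varepsilon_i-\varepsilon_j$ is odd for all $i\neq j$. So all the $\varepsilon_i$ have a common value $\varepsilon$, and $c_1(\mathcal F)$ is odd. Twist so that $c_1(\mathcal F)=-1$, and write $c_2=c_2(\mathcal F)$. Then
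$$c_1(\mathcal E)=-H-\varepsilon\sum G_i,\qquad c_1(\mathcal E)^2-4c_2(\mathcal E)=(1-4c_2)H^2+\varepsilon\sum G_i^2.$$

### Two inequalities

The first inequality bounds $c_2$ by positivity; compare [P] for bundles on $\mathbb P^3$ itself. Let $N$ be a general very ample divisor on $Y$. The 3-fold $f^{-1}(N)$ contains no exceptional line, so $-K_{\widetilde X}$ is nef on it. Hence
$$0\le(-K_{\widetilde X})^3\cdot f^*N=2\big(3K_Y^2+c_1(\mathcal E)^2-4c_2(\mathcal E)\big)\cdot N.$$
Letting the ray of $N$ tend to that of $A$ gives
$$8c_2\le14-7\varepsilon.\tag{6.1}$$

Next let $\mathcal O_Y(M)\to\mathcal E$ be a nonzero map, and let $\Gamma$ be a general complete intersection curve. The saturation of $\mathcal O(M)|_\Gamma$ defines a section of $f$ over $\Gamma$. Its anticanonical degree is at most $(-K_Y+c_1(\mathcal E)-2M)\cdot\Gamma$, and is positive by (R1). In the limit,
$$\big(2M-c_1(\mathcal E)\big)\cdot A^2\le2.\tag{6.2}$$

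We use the following results of Hartshorne [H, Cor. 3.3, Th. 8.2 and §9]. A rank two reflexive sheaf on $\mathbb P^3$ with $c_1=-1$ and no nonzero sections is stable and has $c_2\ge1$. If moreover $c_2=1$, it has a resolution
$$0\to\mathcal O(-1)\xrightarrow{(x_1,x_2,x_3)}\mathcal O^{3}\to\mathcal F(1)\to0,\tag{6.3}$$
where $x_1,x_2,x_3$ are independent linear forms.

### The case $\varepsilon=1$

By (6.1), $c_2\le0$, so $H^0(\mathcal F)\ne0$. A nonzero section of $\mathcal F(-k)$ gives a map $\mathcal O(kH-\sum G_i)\to\mathcal E$. Then (6.2) reads $8k-3\le2$, so $k\le0$.

Thus a nonzero section of $\mathcal F$ has no divisorial zeros. The one-dimensional part of its zero scheme has degree $c_2\le0$, so it is empty. Outside a finite set, $\mathcal F$ is then an extension of $\mathcal O(-1)$ by $\mathcal O$. Removing a finite set from $\mathbb P^3$ does not change $H^1(\mathcal O(1))=0$. Hence $\mathcal F=\mathcal O\oplus\mathcal O(-1)$.

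So $\mathbb P(\mathcal F)$ is the blow-up of $\mathbb P^4$ at a point, and $X$ is an SQM of its blow-up at seven more points. None of these lies on the exceptional $\mathbb P^3$. Otherwise the lines of that $\mathbb P^3$ through it would have transforms of degree 0, contradicting (R1). Thus $X$ is of type P.

### The case $\varepsilon=0$ is impossible

A nonzero section of $\mathcal F$ would give $4\le2$ in (6.2). So $\mathcal F$ is stable, (6.1) gives $c_2=1$, and (6.3) holds. Let $p_0=\{x_1=x_2=x_3=0\}$, which differs from the $p_i$. By (R1),
$$\widetilde X=\{(y,\Pi)\in Y\times\mathbb P^2:\ \sigma(y)\in\Pi\},\qquad -K_{\widetilde X}=2A+2\zeta-H.$$
Here $\mathbb P^2$ parametrizes the planes $\Pi$ through $p_0$, and $\zeta$ is its hyperplane class.

There is a smooth quadric $Q$ through $p_0,\dots,p_7$. To see this, take a pencil of quadrics through these points. All members have rank at least 3, since no four of $p_1,\dots,p_7$ are coplanar. If all had rank 3, their adjugates would give a degree 3 map from $\mathbb P^1$ to the quadratic Veronese variety. Such maps have even degree.

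Let $S\subset Y$ be the transform of $Q$, with ruling classes $a,b$. Then $-K_S=A|_S$ is nef and $K_S^2=1$. Let $\Lambda\subset Q$ be the line of class $a$ through $p_0$. To a point of $Q$, associate the plane spanned by $\Lambda$ and the line of class $b$ through that point. This embeds $S$ in $\widetilde X$, with $\zeta|_S=b$. Therefore
$$-K_{\widetilde X}|_S=-2K_S+\alpha,\qquad\alpha=b-a,\qquad\alpha^2=-2,\qquad K_S\cdot\alpha=0.$$

Suppose $C\subset S$ is an exceptional line of $\widetilde X$, and put $k=-K_S\cdot C\ge0$. Then $C^2=k-2$ and $\alpha\cdot C=-2k-1$. Apply Cauchy–Schwarz to $\alpha$ and $C+kK_S$ in the negative definite space $K_S^\perp$:
$$(2k+1)^2\le2(k^2-k+2).$$
So $k=0$, $C^2=-2$ and $\alpha\cdot C=-1$.

Let $C_1,\dots,C_n$, with $n\ge0$, be all the exceptional lines in $S$. They are disjoint. Put
$$\alpha'=\alpha-\sum C_j,\qquad N=-2K_S+\alpha'=-K_{\widetilde X}|_S-\sum C_j.$$
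Then $\alpha'^2=-2$, $K_S\cdot\alpha'=0$ and $N\cdot C_j=1$. For any other curve $C\subset S$, formula (2.1) shows that $N\cdot C$ is at least the anticanonical degree of its transform in $X$. So $N$ is positive on every curve of $S$.

On the other hand, $\Gamma=-K_S+\alpha'$ has $\Gamma^2=-1$ and $-K_S\cdot\Gamma=1$. It is effective by Riemann–Roch. But $N\cdot\Gamma=2-2=0$. This contradiction proves Theorem D. ∎

## 7. Proof of Theorem B

We use Cremona transformations to produce several decompositions of the anticanonical class. Such symmetries are also used in [AC] and [Se].

### The construction

Let $S$ be a del Pezzo surface of degree 1. A *marking* $(l;e_0,\dots,e_7)$ is a presentation of $S$ as a blow-up of $\mathbb P^2$. The system $|2l-e_0|$ maps $S$ onto a smooth cubic scroll $\Sigma\subset\mathbb P^4$, contracting $e_1,\dots,e_7$ to points $q_1,\dots,q_7$. Seven general points of $\Sigma$ arise in this way.

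Every nonzero effective divisor on $S$ has positive anticanonical degree. This has three consequences.

- No five $q_i$ lie in a hyperplane. So there is a unique rational normal quartic $R$ through the seven points.
- No line $q_iq_j$ lies in $\Sigma$, because lines on $\Sigma$ have class $e_0$ or $l-e_0$.
- $R\not\subset\Sigma$, because irreducible quartic curves on $\Sigma$ have class $2l$ or $3l-2e_0$, of anticanonical degree at most 7.

The scroll is cut out by a net of quadrics. So each line $q_iq_j$ meets it in the reduced scheme $\{q_i,q_j\}$. Likewise $R\cap\Sigma$ has length at most 8. If the length were 8, a pencil of the net would contain $R$. This is impossible, since the base locus of such a pencil is the union of $\Sigma$ and a plane. So $R\cap\Sigma$ consists of the seven reduced points.

Let $W'$ be the blow-up of $\mathbb P^4$ at the $q_i$. The transform of $\Sigma$ is $S$, and it misses the transforms of the 21 lines and of $R$. Flipping these 22 curves gives a Fano 4-fold $W$; this holds for any seven points in general linear position [AC, §§1, 4, 5]. Put
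$$X'=\operatorname{Bl}_SW',\qquad\beta\colon X=\operatorname{Bl}_SW\to W.$$
Then $X$ is smooth and projective, and is obtained from $X'$ by flipping the 22 curves.

Let $h$ be the hyperplane class. Let $D_i$ and $E$ be the exceptional divisors over $q_i$ and $S$. Then
$$-K_X=5h-3\sum D_i-E=\xi+\Theta,\qquad\xi=2h-\sum D_i-E,\qquad\Theta=3h-2\sum D_i.\tag{7.1}$$
The net of quadrics shows that $\xi$ is base point free on $X'$. So its base locus on $X$ lies in a union of exceptional planes.

### Changing the marking

Take $q_1,\dots,q_5$ as coordinate points. The standard Cremona transformation induces an SQM from $W'$ to another blow-up of $\mathbb P^4$ at seven points. The new classes are
$$h'=4h-3\sum_{j\le5}D_j,\qquad D_i'=h-\sum_{j\le5,\,j\ne i}D_j\ \ (i\le5),\qquad D_6'=D_6,\quad D_7'=D_7.\tag{7.2}$$
Reflection in the root $2l-e_0-e_1-\dots-e_5$ gives a new marking $(l';e_i')$ of $S$. It satisfies $h'|_S=2l'-e_0'$ and $D_i'|_S=e_i'$.

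In the next computation all indices run from 1 to 5. The coordinate $x_j$ cuts the divisor $e_j'+\sum_{i\ne j}e_i$ on $S$. So $\prod_{j\ne k}x_j$ cuts
$$3\sum_ie_i+\Big(e_k+\sum_{j\ne k}e_j'\Big).$$
The five divisors in parentheses are the coordinate hyperplane sections for the new marking. Hence the Cremona transformation carries $\Sigma$ to the scroll of the new marking, and $q_6,q_7$ to the corresponding new points.

An SQM between Fano manifolds is an isomorphism. So both markings produce the same pair $(W,S)$, and the same $X$.

Let $\mathcal G$ be the group acting on $\operatorname{Pic}X$, fixing $E$, generated by (7.2) and the permutations of the $D_i$. It fixes $K_X$. We have shown that, for every $g\in\mathcal G$, the class $-K_X-g\Theta$ is effective and has base locus in a union of exceptional planes.

### Ampleness

Write $(d;m_1,\dots,m_7)$ for $dh-\sum m_iD_i$. Three successive Cremona reflections give
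$$(3;2^7)\mapsto(2;1^5,2,2)\mapsto(1;1,1,0,0,0,1,1)\mapsto(0;0,0,-1,0,0,0,0).$$
So the orbit of $\Theta$ contains all $D_i$ and all classes $\Pi_I=h-\sum_{i\in I}D_i$ with $|I|=4$. Moreover
$$\beta^*(-K_W)=5h-3\sum D_i=\Theta+D_4+\Pi_{1234}+\Pi_{4567}.\tag{7.3}$$
Adding the four corresponding versions of (7.1) gives
$$-4K_X=\beta^*(-K_W)+\xi_1+\xi_2+\xi_3+\xi_4,$$
where each $\xi_j$ is effective, with base locus in a union of exceptional planes.

Thus $-K_X$ is big. It is positive on every curve which is neither contracted by $\beta$ nor contained in an exceptional plane. It is also positive on fibers of $\beta$, and it restricts to $\mathcal O(1)$ on exceptional planes. By the base point free theorem, $-K_X$ is ample.

### Invariants, and the case of six points

The variety $V=\operatorname{Bl}_\Sigma\mathbb P^4$ is the intersection of two divisors of bidegree $(1,1)$ in $\mathbb P^4\times\mathbb P^2$. It has $K_V^4=(3h+\xi)^4=351$. The variety $X'$ is the blow-up of $V$ along the seven fibers over the $q_i$. These are rational curves of anticanonical degree 1, so each lowers $K^4$ by 48. By (2.1),
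$$K_X^4=351-7\cdot48+22=37.$$

Let $X'_6$ be the blow-up of $V$ along the first six fibers. By (R3) it is an SQM of a Fano 4-fold. An exceptional line of $X_6'$ misses the seventh fiber, since otherwise its transform in $X'$ would have degree at most $-3$. So it lifts to an exceptional line of $X'$ disjoint from $D_7$. These are exactly the 15 lines $q_iq_j$ with $i,j\le6$.

The Fano model of $X_6'$ is therefore the variety in Theorem B, and it has $K^4=351-6\cdot48+15=78$. ∎

## 8. Proofs of Theorems C and A

**Lemma 8.1.** *Let $X$ be of type C, with hyperplane class $h$ and exceptional divisors $E_1,\dots,E_8$. For $D=xh-\sum y_iE_i$ put $q(D)=x^2-\sum y_i^2$. Then $D^4=3q(D)^2$.*

*Proof.* We have $h^4=3$, $h^3E_i=0$ and $h^2E_i^2=-1$. For distinct indices, $hE_iE_j\equiv0$ and $E_iE_jE_k\equiv0$.

The class $h-E_i$ defines the projection from the $i$-th plane to $\mathbb P^2$, which maps $E_j$ to a line. So $(h-E_i)^3\equiv0$ and $(h-E_i)^2E_j\equiv0$. These relations give $hE_i^3=0$, $E_i^4=3$, $E_i^3E_j=0$ and $E_i^2E_j^2=1$. The formula follows by expanding. ∎

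### Proof of Theorem C

The list follows from (R2a), (R2d) and Theorem D. Existence follows from [CCF], Theorem B and [Se].

The blow-ups defining type P form a smooth projective family over a smooth irreducible base. The same holds for type S. Indeed, scrolls and cones are the rank loci of $2\times3$ matrices $M$ of linear forms such that $My$ has independent entries for all $y\ne0$. This is an open condition on $M$. The blow-up $V=\{My=0\}\subset\mathbb P^4\times\mathbb P^2$ is a $\mathbb P^2$-bundle over $\mathbb P^2$. One then blows up the fibers over seven distinct points where $M$ has rank one.

In either family, consider a fiber which is an SQM of a Fano 4-fold. The normal bundles of its exceptional lines have $H^0=H^1=0$. So these lines extend over an étale neighborhood in the base. Flipping them in the family gives a smooth proper family of algebraic spaces, and ampleness of $-K$ is an open condition.

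Hence the locus of fibers with a Fano model is Zariski open, so connected, and the Fano models vary locally in smooth families. Each type is therefore a single deformation family.

Finally, $K^4=13$ for type P by [CCF], $K^4=37$ for type S by §7, and $K^4=3$ for type C by Lemma 8.1. ∎

For Theorem A we must also consider elementary rational contractions onto surfaces. Let $f\colon\widetilde X\to B$ be the $K$-negative model of one, with $\rho_X=9$. Then $B$ is smooth [C13, Cor. 3.8], and $\rho_B=8$. A general fiber $\Phi$ is a del Pezzo surface which misses the exceptional lines. All its curves are numerically proportional in $\widetilde X$.

**Lemma 8.2.** *A Fano 4-fold of type C has no elementary rational contraction onto a surface.*

*Proof.* Suppose $f$ exists. The form $q$ has signature $(1,8)$. The hyperplane $\mathcal H=f^*\mathcal N^1(B)$ is the $q$-orthogonal of some class $\gamma$.

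Suppose $q(\gamma)>0$, and let $D$ be the pullback of an ample class. Then $q(D)<0$, so $D^2\gamma^2=q(D)q(\gamma)<0$ on $X$. But the polarized form of (2.1) gives
$$D^2\gamma^2=(D^2)_B\,(\gamma|_\Phi)^2+\sum_j(D\cdot\ell_j)^2(\gamma\cdot\ell_j)^2\ge0,$$
because $\gamma|_\Phi$ is a multiple of $K_\Phi$.

So $q(\gamma)\le0$, and $\mathcal H$ contains a class $N\ne0$ with $q(N)=0$. Then $0=N^4=\sum(N\cdot\ell_j)^4$, so all $N\cdot\ell_j$ vanish. Choose $0\ne D\in\mathcal H$ with $(N\cdot D)_B=0$. By (2.1) and Lemma 8.1, for every class $M$,
$$0=NDM^2=q(N,D)\,q(M)+2\,q(N,M)\,q(D,M).$$
As quadratic forms in $M$, the first summand has rank 0 or 9, and the second has rank 1 or 2. This is impossible. ∎

**Lemma 8.3.** *A Fano 4-fold of type S has no elementary rational contraction onto a surface.*

*Proof.* Suppose $f$ exists. Choose a covering family of curves in the fibers, of class $\gamma$, with $-K_X\cdot\gamma\le3$. The face $\operatorname{Eff}(X)\cap\gamma^\perp$ contains $f^*\operatorname{Eff}(B)$, so $\gamma$ spans an extremal ray of the cone dual to $\operatorname{Eff}(X)$.

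We first reduce to the 4-folds constructed in §7. In a smooth family of Fano manifolds, the effective cone, the movable cone and the numbers $h^0$ of line bundles are locally constant [dFH]. An elementary rational contraction onto a surface exists exactly when some facet of $\operatorname{Mov}(X)$ lies on the boundary of $\operatorname{Eff}(X)$ and its interior rational classes have Iitaka dimension 2. So its existence is deformation invariant. By Theorem C we may take $X$ as in §7.

*Claim: a prime divisor $D\subset X$ covered by curves $C$ with $-K_X\cdot C=1$ and $D\cdot C=-1$ has $D\cdot\gamma\ge1$.*

Such a divisor is fixed. In the second case of (R3), formula (2.1) shows that the transform of a general $C$ has anticanonical degree $1+s$ and $D$-degree at most $-1-s$, for some $s\ge0$. This contradicts the nefness of $-K+aD$. So $D$ is of type $(3,2)$, and $\dim\mathcal N_1(D,\widetilde X)\ge8$ by (R2b) and (R3). For a prime divisor not dominating $B$ this dimension is at most 2. So $D$ dominates $B$, which proves the claim.

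The claim applies to $E$. It also applies to the transform $F_i$ of the quadric of the net singular at $q_i$, which is covered by the secant lines of $\Sigma$ through $q_i$. Its class is
$$F_i=\xi-D_i=-K_X-\Theta-D_i.$$
By changing the marking, the claim applies to all $\mathcal G$-translates of $F_i$.

Apply the reflections centered at $\{1,2,3,5,6\}$ and then $\{1,2,3,4,7\}$, followed by the transposition $(4\,7)$. This takes $(\Theta,D_4)$ to $(\Pi_{4567},\Pi_{1234})$. By (7.3) and symmetry, for every $i$ we get
$$-K_X=E+F_i+F_i',$$
where $F_i'$ is a translate of $F_i$. Hence $-K_X\cdot\gamma=3$ and $E\cdot\gamma=F_i\cdot\gamma=1$ for all $i$. Solving these equations gives the degrees of $\gamma$ against $(h;D_1,\dots,D_7;E)$:
$$\gamma=(5;1^7;1).$$

Now use the new marking (7.2). General secant lines of the new scroll have degrees $(4;1^5,0,0;2)$. General lines through its sixth point have degrees $(4;1^6,0;0)$. Both families cover $X$. Let $\gamma_1$ and $\gamma_2$ be the averages of these two classes over all permutations of the indices. Then
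$$\gamma=\tfrac12\gamma_1+\tfrac34\gamma_2.$$
The classes $\gamma_1,\gamma_2$ are nonnegative on $\operatorname{Eff}(X)$ and are not proportional. This contradicts the extremality of $\gamma$. ∎

### Proof of Theorem A

By (R2a) we may assume $\rho_X=9$. Let $X\dashrightarrow B$ be a quasi-elementary rational contraction of fiber type. By (R2c), $\dim B\ge2$.

- If $\dim B=3$, the general fiber is a curve, so the contraction is elementary. Then $X$ is of type P by Theorem D.
- If $\dim B=2$ and the contraction is elementary, then $X$ is of type P by Theorem C and Lemmas 8.2 and 8.3.
- If $\dim B=2$ and the contraction is not elementary, then $X$ has a rational contraction onto a 3-fold by (R2c). It is of type P or S by (R2d) and Theorem D. ∎

**Remark 8.4 (sharpness).** For $r=7,8$, projection from a blown-up point gives an elementary rational contraction from the Fano model of $\operatorname{Bl}_r\mathbb P^4$ onto $\operatorname{Bl}_{r-1}\mathbb P^3$. This realizes the value $\rho=8$ and the exception P.

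For $X$ as in §7, compose $X\to W$ with the two projections $W\dashrightarrow\operatorname{Bl}_6\mathbb P^3\dashrightarrow\operatorname{Bl}_5\mathbb P^2$ from $q_1$ and $q_2$. The general fiber is $\mathbb P^1\times\mathbb P^1$ blown up at one point, and $D_1,D_2,E$ restrict to independent classes on it. The relative Picard number is $9-6=3$, so this rational contraction is quasi-elementary. This realizes the exception S.
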